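\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\form}{\mathfrak{a}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\CO}{\mathrm{C}(\overline{\Omega})}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\AP}{AP}
\DeclareMathOperator{\AAP}{AAP}
\DeclareMathOperator{\Freq}{Freq}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

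\title[Parabolic Neumann problems via the adjoint equation]{Inhomogeneous Parabolic Neumann Problems via the Adjoint Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nittka's theorem on parabolic equations with inhomogeneous Robin boundary conditions on Lipschitz domains: solutions are continuous up to the boundary and, under conservation assumptions, converge uniformly or are asymptotically almost periodic. The hypotheses are unchanged. The underlying sup-norm estimate is obtained without a level-set iteration, by inserting one bounded test function into the adjoint equation.
\end{abstract}

\maketitle

\section{Introduction}

On a bounded Lipschitz domain $\Omega \subset \R^N$, consider the heat equation with a prescribed source and a prescribed boundary flux,
\[
\left\{ \begin{aligned}
u_t - \Delta u & = f && \text{in } (0,\infty) \times \Omega, \\
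\partial_\nu u & = g && \text{on } (0,\infty) \times \partial\Omega, \\
u(0) & = u_0 && \text{in } \Omega.
\end{aligned} \right.
\]
The main result of Nittka's article~\cite{Nit14} describes its weak solution in the supremum norm, assuming only integrability of $f$ and $g$. It has three parts. If $u_0$ is continuous, then so is $u$ on $[0,\infty) \times \overline{\Omega}$. If $f$ and $g$ supply no net heat and their norms over unit time intervals tend to zero, then $u(t)$ converges uniformly to a constant. If instead they supply no net heat and are asymptotically almost periodic in the sense of Stepanoff, then $u$ is so in the sense of Bohr, and its frequencies are determined by the data. The result covers nonsymmetric operators with measurable coefficients, unbounded lower order terms and Robin conditions.

We reprove all three parts in this generality. They are Theorems~\ref{thm:cont}, \ref{thm:conv} and~\ref{thm:per} below, and correspond to Theorem~3.3, Corollary~4.8 and Theorem~5.5 of~\cite{Nit14}. Numbers refer to the arXiv version of that article. None of its results is used.

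The proof in~\cite{Nit14} follows Arendt's treatment of the Dirichlet problem~\cite{Are00} and works with integrated semigroups on a product space. Its hard step is a sup-norm estimate of the type known from~\cite{AS67,LSU68}, proved by a De Giorgi iteration that tracks level sets both in $\Omega$ and on $\partial\Omega$. Lancia and V\'elez-Santiago~\cite{LV26} have recently extended this estimate to irregular domains, by the same method. A second route is due to Disser, ter Elst and Rehberg~\cite{DER17}. For operators without lower order terms and more regular initial values, they obtain H\"older continuity from Gaussian H\"older kernel bounds, maximal regularity and the square root property.

\smallskip

Our starting point is the identity
\[
\int_\Omega u(t)\,\phi = \int_\Omega u_0\,\rho(t) + \int_0^t \Bigl( \int_\Omega f(t-\tau)\,\rho(\tau) + \int_{\partial\Omega} g(t-\tau)\,\rho(\tau) \Bigr) \dx\tau,
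\]
where $\rho$ solves the homogeneous adjoint problem with initial value $\phi$. To bound $u(t)$ uniformly it suffices to bound $\rho$ and its trace in terms of $\|\phi\|_{L^1}$. Testing the adjoint equation once shows that $(1+|\rho|)^{(1-\eps)/2}$ has finite energy, and this already gives the full range of exponents. Compared with~\cite{Nit14}, the argument changes in three places.
\begin{enumerate}[(1)]
\item
This single energy estimate replaces the level-set iteration. It also absorbs all lower order terms, without sign conditions.
\item
Continuity follows by mollifying in time. Neither integrated semigroups nor regularity results for the homogeneous parabolic problem are needed.
\item
Almost periodicity follows from the Lax--Milgram lemma for one frequency at a time, instead of the spectral theory of almost periodic functions.
\end{enumerate}
Besides Sobolev-type inequalities and Lions' existence theorem, the only result on differential equations that we quote is the classical \emph{interior elliptic} theorem of De Giorgi. We use it qualitatively, and not for the sup-norm estimate. Some such input is unavoidable, since the continuity statement includes stationary solutions; its version up to the boundary is quoted in~\cite{Nit14}.

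The individual tools are known. The test function and the subsequent interpolation come from the theory of equations with measure data of Boccardo and Gallou\"et~\cite{BG89}, with mixed norms as in~\cite{BDGO97}. The duality between $L^1$-data and bounded solutions goes back to Stampacchia~\cite{Sta65}, who used it in the opposite direction. Estimating a solution through an adjoint solution of unit mass is also the idea of the adjoint method for Hamilton--Jacobi equations~\cite{Eva10,CG20}. We further use an argument of Nash~\cite{Nas58} and the reflection from~\cite{Nit11}. The $L^2$-decay estimate and the approximation by trigonometric polynomials are as in~\cite{Nit14}. Our contribution is the combination of these tools into a short proof.

\smallskip

Section~\ref{sec:sol} fixes the setting. Continuity is proved in Section~\ref{sec:reg}, convergence in Section~\ref{sec:conv} and almost periodicity in Section~\ref{sec:per}. Appendix~\ref{app} contains the proof of the sup-norm estimate and can be read directly after Section~\ref{sec:sol}.

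\section{Solutions}\label{sec:sol}

Throughout, $\Omega \subset \R^N$ is a bounded connected Lipschitz domain, $N \ge 2$, and $N < q < \infty$. The coefficients are real and satisfy
\[
a = (a_{ij}) \in L^\infty(\Omega)^{N \times N}, \quad b, c \in L^q(\Omega)^N, \quad d \in L^{q/2}(\Omega), \quad \beta \in L^{q-1}(\partial\Omega),
\]
and $\xi^T a\, \xi \ge \mu |\xi|^2$ almost everywhere for all $\xi \in \R^N$ and some $\mu > 0$. On $V := H^1(\Omega)$ we consider the form
\[
\form(u,v) := \int_\Omega \bigl( \nabla u^T a\, \nabla v + u\, b \cdot \nabla v + v\, c \cdot \nabla u + d u v \bigr) + \int_{\partial\Omega} \beta u v.
\]
We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $s'$ for the conjugate exponent. Constants $C$ may depend on $\Omega$, the coefficients and the exponents involved, but not on the data or the solution.

For $N < p < \infty$ let $W^{-1,p}$ be the dual of $W^{1,p'}(\Omega)$; it embeds into $V'$. Functions on $\Omega$ or $\partial\Omega$ act as functionals by integration. The duals of the Sobolev and trace embeddings are
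\begin{equation}\label{eq:emb}
L^s(\Omega) \hookrightarrow W^{-1,p} \ \text{ if } \tfrac{1}{s} \le \tfrac{1}{p} + \tfrac{1}{N},
\qquad
L^s(\partial\Omega) \hookrightarrow W^{-1,p} \ \text{ if } \tfrac{N-1}{s} \le \tfrac{N}{p}.
\end{equation}
For $p = q$ they apply to $|d|$ and $|\beta|$, so that
\begin{equation}\label{eq:lower}
\int_\Omega \bigl( |b| + |c| \bigr) |\nabla w| + \int_\Omega |d|\,|w| + \int_{\partial\Omega} |\beta|\,|w| \le C \|w\|_{W^{1,q'}}.
\end{equation}
We also use the inequalities of Gagliardo--Nirenberg~\cite{Nir59} and Nash~\cite{Nas58}, which carry over to $\Omega$ by extension: for $v \in V$,
\begin{gather}
\|v\|_m \le C \|v\|_2^{1-\theta} \|v\|_V^\theta \quad \text{if } \theta = N \bigl( \tfrac{1}{2} - \tfrac{1}{m} \bigr) \in [0,1), \label{eq:GN} \\
\|v\|_2^{2+4/N} \le C \|v\|_V^2 \|v\|_1^{4/N}. \label{eq:nash}
\end{gather}

By H\"older's inequality and~\eqref{eq:lower} with $w = uv$, the lower order terms of $\form(u,v)$ are at most $C(\|u\|_V \|v\|_m + \|u\|_m \|v\|_V)$, where $\frac{1}{m} = \frac{1}{2} - \frac{1}{q}$. For this $m$ we have $\theta = N/q < 1$ in~\eqref{eq:GN}. Hence $\langle \A u, v \rangle := \form(u,v)$ defines a bounded operator $\A \colon V \to V'$, and Young's inequality gives $\omega \ge 0$ with
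\begin{equation}\label{eq:garding}
\form(v,v) + \omega \|v\|_2^2 \ge \tfrac{\mu}{2} \|v\|_V^2 \qquad (v \in V).
\end{equation}

\begin{definition}
Let $u_0 \in L^2(\Omega)$ and $F \in L^2(0,T;V')$. A \emph{weak solution} with initial value $u_0$ and right hand side $F$ is a function $u$ in
\[
\mathcal{W} := L^2(0,T;V) \cap H^1(0,T;V') \hookrightarrow \Cont([0,T];L^2(\Omega))
\]
with $u' + \A u = F$ and $u(0) = u_0$. The Robin problem $(P_{u_0,f,g})$ is the case $F = f + g$ with $f \in L^2(0,T;L^2(\Omega))$ and $g \in L^2(0,T;L^2(\partial\Omega))$. A solution on $[0,\infty)$ is a solution on every $[0,T]$.
\end{definition}

Integration by parts in time shows that this agrees with~\cite[Definition~2.1]{Nit14}. By Lions' theorem~\cite[Chapter~XVIII]{DL5}, a bounded form satisfying~\eqref{eq:garding} admits exactly one weak solution for all such $u_0$ and $F$. For $F = 0$ we denote it by $\e^{-t\A} u_0$.

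If $\Phi \in \Cont^2(\R)$ has a bounded second derivative and $\Phi(0) = \Phi'(0) = 0$, then
\begin{equation}\label{eq:chain}
\int_\Omega \Phi(u(t)) - \int_\Omega \Phi(u(0)) = \int_0^t \langle u', \Phi'(u) \rangle \qquad (u \in \mathcal{W}).
\end{equation}
Indeed, this is clear on the dense subspace $\Cont^1([0,T];V)$, and $u_n \to u$ in $\mathcal{W}$ implies $\Phi'(u_n) \to \Phi'(u)$ weakly in $L^2(0,T;V)$. Polarizing the case $\Phi(x) = x^2$ gives the product rule in $\mathcal{W}$.

\section{Regularity}\label{sec:reg}

From now on $r_1, q_1, r_2, q_2 \in [2,\infty)$ satisfy the conditions of~\cite{Nit14}, namely
\begin{equation}\label{eq:exp}
\frac{1}{r_1} + \frac{N}{2q_1} < 1, \qquad \frac{1}{r_2} + \frac{N-1}{2q_2} < \frac{1}{2}.
\end{equation}
We call a pair $r, p \in [2,\infty)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\frac{1}{r} + \frac{N}{2p} < \frac{1}{2}.
\end{equation}
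This forces $p > N$, and every finite $p > N$ belongs to an admissible pair. The pair $r = r_2$, $p = Nq_2/(N-1)$ is admissible, and $L^{q_2}(\partial\Omega) \hookrightarrow W^{-1,p}$ by~\eqref{eq:emb}. So a boundary datum $g \in L^{r_2}(0,T;L^{q_2}(\partial\Omega))$ is a special case of the functional $G$ in the following estimate, which is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop:sup}
Let $(r,p)$ be admissible, $s \in [2,\infty]$ and $T > 0$. Let $u$ be the weak solution with initial value $u_0 \in L^s(\Omega)$ and right hand side $f + G$, where $f \in L^{r_1}(0,T;L^{q_1}(\Omega))$ and $G \in L^r(0,T;W^{-1,p})$. Then, for $0 < t \le T$,
\[
\|u(t)\|_\infty \le C_T \Bigl( t^{-\frac{N}{2s}} \|u_0\|_s + \|f\|_{L^{r_1}(0,T;L^{q_1}(\Omega))} + \|G\|_{L^r(0,T;W^{-1,p})} \Bigr).
\]
\end{proposition}

To pass from boundedness to continuity we quote De Giorgi's theorem in the form given in~\cite[\S 7]{Sta65}; see also~\cite[Chapter~3, \S 14]{LU68}. \emph{Let $U \subset \R^N$ be open and bounded and let $p > N$. On $U$, let $a$ be bounded, measurable and uniformly elliptic, and let $c$, $h$ and $h_0$ be of class $L^p$. If a bounded function $w \in H^1(U)$ satisfies
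\begin{equation}\label{eq:ell}
\int_U \bigl( \nabla w^T a\, \nabla v + v\, c \cdot \nabla w \bigr) = \int_U \bigl( h_0 v + h \cdot \nabla v \bigr)
\end{equation}
for all $v \in \Cont_c^\infty(U)$, then $w$ is locally H\"older continuous in $U$.}

\begin{lemma}\label{lem:ell}
If $w \in V \cap L^\infty(\Omega)$ and $\A w \in W^{-1,p}$ for some $p > N$, then $w \in \CO$.
\end{lemma}

\begin{proof}
We may assume $p \le q$. Since $w$ and its trace are bounded, the terms of $\A w$ containing $b$, $d$ and $\beta$ lie in $W^{-1,p}$ by~\eqref{eq:lower}. Hence~\eqref{eq:ell} holds on $\Omega$ for all $v \in V$, with suitable $h_0$ and $h$ of class $L^p$. In particular $w$ is continuous in $\Omega$.

Near the boundary we reflect as in~\cite{Nit11}. After a rigid motion, a boundary point has a neighborhood $U = \{ (y,\psi(y)+\tau) : |y| < \ell,\ |\tau| < \ell \}$, with $\psi$ Lipschitz, in which $\Omega$ is given by $\tau > 0$. The map $S$ that replaces $\tau$ by $-\tau$ is a bi-Lipschitz involution of $U$ that fixes $U \cap \partial\Omega$. Its derivative $J$ satisfies $J \circ S = J = J^{-1}$ and $|\det J| = 1$. On $U \setminus \overline{\Omega}$ define $w$, $h_0$, $a$, $c$, $h$ to be
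\[
w \circ S, \quad h_0 \circ S, \quad J (a \circ S) J^T, \quad J (c \circ S), \quad J (h \circ S).
\]
Then $w \in H^1(U) \cap L^\infty(U)$, and the extended $a$ is bounded and uniformly elliptic. For $v \in \Cont_c^\infty(U)$, the substitution $S$ turns~\eqref{eq:ell} on $U$ into~\eqref{eq:ell} on $\Omega$ with the test function $(v + v \circ S)|_\Omega \in V$, extended by zero. So~\eqref{eq:ell} holds on $U$, and $w$ is continuous there.
\end{proof}

\begin{theorem}\label{thm:cont}
Let $u_0 \in L^2(\Omega)$, $f \in L^{r_1}(0,T;L^{q_1}(\Omega))$ and $g \in L^{r_2}(0,T;L^{q_2}(\partial\Omega))$. Then the weak solution $u$ of $(P_{u_0,f,g})$ belongs to $\Cont((0,T];\CO)$. If $u_0 \in \CO$, then $u \in \Cont([0,T];\CO)$.
\end{theorem}

\begin{proof}
First let $u_0 = 0$, and allow any right hand side $f + G$ as in Proposition~\ref{prop:sup}. Then $u$ is bounded. Extend $u$, $f$ and $G$ by zero to $t < 0$, which preserves the equation. Let $u_n$, $f_n$ and $G_n$ be their convolutions in time with a smooth mollifier supported in $(0,\frac{1}{n})$. Then $u_n(0) = 0$, the functions $u_n$ and $u_n'$ are bounded, and for every $t \in [0,T]$ we have $u_n(t) \in V$ and
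\[
\A u_n(t) = f_n(t) + G_n(t) - u_n'(t).
\]
Since $q_1 > N/2$, the right hand side lies in $W^{-1,\tilde{p}}$ for some $\tilde{p} > N$ by~\eqref{eq:emb}. Thus $u_n(t) \in \CO$ by Lemma~\ref{lem:ell}, and $u_n \in \Cont([0,T];\CO)$ because $u_n'$ is bounded. Proposition~\ref{prop:sup}, applied to $u - u_n$, shows that $u_n \to u$ uniformly. Hence $u \in \Cont([0,T];\CO)$.

By linearity it remains to treat $u(t) = \e^{-t\A} u_0$. If $u_0 \in \Cont^\infty(\overline{\Omega})$, then $\A u_0 \in W^{-1,q}$ by~\eqref{eq:lower}. The function $u - u_0$ has initial value zero and the constant right hand side $G = -\A u_0$, so it is continuous by the first part. The general case follows from the density of $\Cont^\infty(\overline{\Omega})$ in $L^2(\Omega)$ and in $\CO$, using Proposition~\ref{prop:sup} with $s = 2$ and $s = \infty$, respectively.
\end{proof}

\section{Convergence}\label{sec:conv}

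In this section and the next we assume, as in~\cite[(4.2) and (4.3)]{Nit14}, that
\begin{equation}\label{eq:cons}
\form(v,1) = \form(1,v) = 0 \qquad (v \in V).
\end{equation}
This is the weak form of $\Div b = \Div c = d$ in $\Omega$ and $b \cdot \nu = c \cdot \nu = -\beta$ on $\partial\Omega$. Write $\langle v \rangle := |\Omega|^{-1} \int_\Omega v$, $Pv := v - \langle v \rangle$ and $V_0 := PV$. For smooth $v$, the lower order terms of $\form(v,v)$ add up to $\frac{1}{2} \form(1,v^2) + \frac{1}{2} \form(v^2,1) = 0$. By density and Poincar\'e's inequality there is $\delta > 0$ such that
\begin{equation}\label{eq:coercive}
\form(v,v) \ge \mu \|\nabla v\|_2^2 \ge 2\delta \|Pv\|_V^2 \qquad (v \in V).
\end{equation}
Testing the equation with $1$ shows that $\langle u(t) \rangle = \langle u_0 \rangle$ for all $t$, provided that
\begin{equation}\label{eq:balance}
\int_\Omega f(t) + \int_{\partial\Omega} g(t) = 0 \qquad \text{for almost every } t > 0.
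\end{equation}

\begin{definition}
For a Banach space $X$ and $1 \le r < \infty$, let $L^r_m(X)$ be the space of strongly measurable $f \colon (0,\infty) \to X$ for which the norm $\sup_{t \ge 0} \|f\|_{L^r(t,t+1;X)}$ is finite. The subspace $L^r_{m,0}(X)$ consists of those $f$ with $\|f\|_{L^r(t,t+1;X)} \to 0$ as $t \to \infty$. We put
\[
Y := L^{r_1}_m(L^{q_1}(\Omega)) \times L^{r_2}_m(L^{q_2}(\partial\Omega)), \qquad
Y_0 := L^{r_1}_{m,0}(L^{q_1}(\Omega)) \times L^{r_2}_{m,0}(L^{q_2}(\partial\Omega)).
\]
\end{definition}

For $(f,g) \in Y$ let $K(f,g) := Pu$, where $u$ solves $(P_{0,f,g})$. We do not require~\eqref{eq:balance} here, so that we may approximate $f$ and $g$ freely. When~\eqref{eq:balance} does hold, the solution of $(P_{u_0,f,g})$ is
\begin{equation}\label{eq:split}
u(t) = \e^{-t\A} u_0 + K(f,g)(t).
\end{equation}

\begin{lemma}\label{lem:K}\mbox{}
\begin{enumerate}[(a)]
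\item
For $u_0 \in L^2(\Omega)$ and $t \ge 1$ we have $\|\e^{-t\A} u_0 - \langle u_0 \rangle\|_\infty \le C \e^{-\delta t} \|u_0\|_2$.
\item
The operator $K \colon Y \to \Cont_b([0,\infty);\CO)$ is bounded, and it maps $Y_0$ into $\Cont_0([0,\infty);\CO)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ solve $(P_{u_0,f,g})$ with any $(f,g) \in Y$. Testing with $Pu$ and using~\eqref{eq:cons}, \eqref{eq:coercive} and Young's inequality, we get
\[
\frac{\mathrm{d}}{\mathrm{d}t} \|Pu\|_2^2 + 2\delta \|Pu\|_2^2 \le C \|f+g\|_{V'}^2.
\]
Multiply by $\e^{2\delta t}$, integrate, and split the integral on the right into unit intervals. This gives
\begin{equation}\label{eq:L2}
\|Pu(t)\|_2 \le \e^{-\delta t} \|u_0\|_2 + C \|(f,g)\|_Y.
\end{equation}
For $t \ge 1$ apply Proposition~\ref{prop:sup} with $s = 2$ on $[t-1,t]$ to $u - \langle u(t-1) \rangle$, which solves the same equation as $u$. As $\|Pv\|_\infty \le 2 \|v\|_\infty$, we obtain
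\[
\|Pu(t)\|_\infty \le C \bigl( \|Pu(t-1)\|_2 + \|(f,g)\|_Y \bigr) \le C \bigl( \e^{-\delta t} \|u_0\|_2 + \|(f,g)\|_Y \bigr).
\]
For $f = g = 0$ this is~(a). For $u_0 = 0$ it gives the boundedness of $K$, together with Proposition~\ref{prop:sup} on $[0,1]$ and Theorem~\ref{thm:cont}. If $f$ and $g$ vanish for large times, then $K(f,g)(t) \to 0$ uniformly by~(a). Such data are dense in $Y_0$, which proves the last claim.
\end{proof}

\begin{theorem}\label{thm:conv}
Assume~\eqref{eq:cons}. Let $u_0 \in L^\infty(\Omega)$ and let $(f,g) \in Y$ satisfy~\eqref{eq:balance}. Then the weak solution of $(P_{u_0,f,g})$ satisfies
\[
\sup_{t \ge 0} \|u(t)\|_\infty \le C \bigl( \|u_0\|_\infty + \|(f,g)\|_Y \bigr).
\]
If $(f,g) \in Y_0$, then $u(t) \to \langle u_0 \rangle$ uniformly on $\overline{\Omega}$ as $t \to \infty$.
\end{theorem}

\begin{proof}
Insert Lemma~\ref{lem:K} into~\eqref{eq:split}. For $t \le 1$, bound $\e^{-t\A} u_0$ by Proposition~\ref{prop:sup} with $s = \infty$.
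\end{proof}

\section{Periodicity}\label{sec:per}

We now admit complex data and extend $\form$ bilinearly. The coefficients are still real, so the preceding results apply to real and imaginary parts. Background on the following spaces is in~\cite[\S\S 4.5--4.7]{ABHN01}.

\begin{definition}
Let $X$ be a complex Banach space. A trigonometric polynomial is a finite sum of functions $\e_{i\eta} x \colon t \mapsto \e^{i\eta t} x$ with $\eta \in \R$ and $x \in X$. Let $\AP(X)$ and $\AP^r(X)$ be the closures of the trigonometric polynomials in $\Cont_b([0,\infty);X)$ and in $L^r_m(X)$. The \emph{asymptotically almost periodic} functions in the sense of Bohr and of Stepanoff form the spaces
\[
\AAP(X) := \AP(X) \oplus \Cont_0([0,\infty);X), \qquad \AAP^r(X) := \AP^r(X) \oplus L^r_{m,0}(X).
\]
The first of these is closed in $\Cont_b([0,\infty);X)$. For $f$ in either space we set
\[
C_\eta f := \lim_{T \to \infty} \frac{1}{T} \int_0^T \e^{-i\eta t} f(t) \dx t, \qquad \Freq(f) := \{ \eta \in \R : C_\eta f \ne 0 \}.
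\]
\end{definition}

These limits exist for trigonometric polynomials and on $L^r_{m,0}(X)$. They exist in general because the means for $T \ge 1$ are bounded by $2\|f\|_{L^r_m(X)}$.

\begin{theorem}\label{thm:per}
Assume~\eqref{eq:cons}. Let $u_0 \in L^2(\Omega)$, and let $f \in \AAP^{r_1}(L^{q_1}(\Omega))$ and $g \in \AAP^{r_2}(L^{q_2}(\partial\Omega))$ satisfy~\eqref{eq:balance}. Then the weak solution $u$ of $(P_{u_0,f,g})$ satisfies $u(t_0 + \cdot) \in \AAP(\CO)$ for every $t_0 > 0$. If $u_0 \in \CO$, then $u \in \AAP(\CO)$. In either case
\[
\Freq(u) =
\begin{cases}
\Freq(f) \cup \Freq(g) & \text{if } \int_\Omega u_0 = 0, \\
\Freq(f) \cup \Freq(g) \cup \{0\} & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
By~\eqref{eq:split}, Lemma~\ref{lem:K}(a) and Theorem~\ref{thm:cont}, the first two claims follow once $K(f,g) \in \AAP(\CO)$. By Lemma~\ref{lem:K}(b), linearity and density, it suffices to show this for $(f,g) = \e_{i\eta} (f_0,g_0)$. By~\eqref{eq:coercive} and the Lax--Milgram lemma there is $w \in V_0$ with
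\[
i\eta \int_\Omega w v + \form(w,v) = \int_\Omega f_0 v + \int_{\partial\Omega} g_0 v \qquad (v \in V_0).
\]
The function $z := K(f,g) - \e_{i\eta} w$ satisfies $\langle z', v \rangle + \form(z,v) = 0$ for $v \in V_0$. It does so also for $v = 1$, since $z$ has mean zero. Hence $z(t) = -\e^{-t\A} w$. As $z(1)$ and $K(f,g)(1)$ lie in $\CO$, so does $w$. Then $z \in \Cont_0([0,\infty);\CO)$ by Theorem~\ref{thm:cont} and Lemma~\ref{lem:K}(a). Thus $K(f,g) = \e_{i\eta} w + z \in \AAP(\CO)$.

To find the frequencies, put $F := f + g$ and $U_T := \frac{1}{T} \int_0^T \e^{-i\eta t} u(t) \dx t \in V$. By what we have shown, $u$ is bounded in $L^2(\Omega)$ and $U_T \to U := C_\eta u$ in $L^2(\Omega)$. Averaging the equation gives
\[
(i\eta + \A) U_T = \frac{1}{T} \int_0^T \e^{-i\eta t} F(t) \dx t - \frac{\e^{-i\eta T} u(T) - u_0}{T} \longrightarrow C_\eta f + C_\eta g \quad \text{in } V'.
\]
By~\eqref{eq:garding}, $\omega + \A \colon V \to V'$ is an isomorphism. So $U_T \to U$ in $V$ and
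\[
(i\eta + \A) U = C_\eta f + C_\eta g.
\]
If $U = 0$, we test first with $\Cont_c^\infty(\Omega)$ and then with $\Cont^\infty(\overline{\Omega})$ to get $C_\eta f = 0$ and $C_\eta g = 0$. Conversely, if both vanish, then $\Real \form(U,\overline{U}) = 0$, and $U$ is constant by~\eqref{eq:coercive}. Therefore $U = 0$ if and only if $C_\eta f$, $C_\eta g$ and $\langle U \rangle$ all vanish. Finally, since $\langle u(t) \rangle = \langle u_0 \rangle$, the mean $\langle U \rangle$ equals $\langle u_0 \rangle$ for $\eta = 0$ and is zero otherwise.
\end{proof}

\begin{remark}
For $u_0 \in L^\infty(\Omega)$, the conclusion of~\cite[Theorem~5.5]{Nit14} is written as $u \in \AAP(L^\infty(\Omega))$. This cannot include continuity at $t = 0$, which by Theorem~\ref{thm:cont} would force $u_0 \in \CO$; compare~\cite[Remark~3.4]{Nit14}. Theorems~\ref{thm:conv} and~\ref{thm:per} give all the rest: $u$ is bounded on $[0,\infty) \times \Omega$, and it differs from a function in $\AP(\CO)$ by a term that tends to zero uniformly.
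\end{remark}

\begin{remark}
If $r_1 = q_1 = r_2 = q_2 = 2$, so that~\eqref{eq:exp} fails, the arguments of the last two sections still work with $L^2(\Omega)$ in place of $\CO$ and~\eqref{eq:L2} in place of the sup-norm bounds. This gives the $L^2$-statements~\cite[Theorems~4.7 and~5.4]{Nit14}.
\end{remark}

\appendix
\section{Pointwise estimates via the adjoint equation}\label{app}

We prove Proposition~\ref{prop:sup}, using only Section~\ref{sec:sol} and without assuming~\eqref{eq:cons}. For real $\phi \in L^2(\Omega)$, Lions' theorem provides a weak solution $\rho$ of the adjoint problem
\begin{equation}\label{eq:adj}
\langle \rho', w \rangle + \form(w,\rho) = 0 \quad (w \in V), \qquad \rho(0) = \phi.
\end{equation}

\begin{lemma}\label{lem:adj}
There is $T_0 \in (0,1]$, depending only on $\Omega$ and the coefficients, such that for every admissible pair $(r,p)$
\[
\sup_{0 \le t \le T_0} \|\rho(t)\|_1 + \|\rho\|_{L^{r'}(0,T_0;W^{1,p'})} \le C \|\phi\|_1.
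\]
\end{lemma}

\begin{proof}
Let $0 < T \le 1$. The number $M := \|\phi\|_1 + \int_0^T \|\rho\|_{W^{1,q'}}$ is finite, because $\rho \in L^2(0,T;V)$. We claim that
\begin{equation}\label{eq:claim}
\sup_{0 \le t \le T} \|\rho(t)\|_1 + \|\rho\|_{L^{r'}(0,T;W^{1,p'})} \le C M
\end{equation}
with $C$ independent of $T$. This implies the lemma. Indeed, for an admissible pair $(r_0,q)$, H\"older's inequality and~\eqref{eq:claim} give $M \le \|\phi\|_1 + C T^{1/r_0} M$, so $M \le 2\|\phi\|_1$ if $T = T_0$ is small enough.

To prove~\eqref{eq:claim} we may assume by linearity that $M = 1$. Let $\eps \in (0,1)$, to be chosen in terms of $N$, $r$ and $p$, and define $\Phi$ by
\[
\Phi''(x) = (1+|x|)^{-1-\eps}, \qquad \Phi(0) = \Phi'(0) = 0.
\]
Then $|\Phi'(x)| \le 1/\eps$, $|x| \Phi''(x) \le 1$ and $\Phi'(1)(|x|-1) \le \Phi(x) \le |x|/\eps$. In the expression
\begin{align*}
\form(\Phi'(\rho),\rho) & = \int_\Omega \Phi''(\rho)\, \nabla\rho^T a\, \nabla\rho + \int_\Omega \bigl( \Phi'(\rho)\, b + \rho\, \Phi''(\rho)\, c \bigr) \cdot \nabla\rho \\
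& \qquad + \int_\Omega d\, \Phi'(\rho)\, \rho + \int_{\partial\Omega} \beta\, \Phi'(\rho)\, \rho
\end{align*}
the last three integrals are therefore at most $C \|\rho\|_{W^{1,q'}}$ in absolute value, by~\eqref{eq:lower}. Taking $w = \Phi'(\rho)$ in~\eqref{eq:adj} and using~\eqref{eq:chain} and $M = 1$, we obtain
\begin{equation}\label{eq:energy}
\sup_{0 \le t \le T} \|\rho(t)\|_1 + \int_0^T \int_\Omega \frac{|\nabla\rho|^2}{(1+|\rho|)^{1+\eps}} \le C.
\end{equation}
This bounds the first term in~\eqref{eq:claim}.

For the second term put $\sigma := 2/(1-\eps)$ and $v := (1+|\rho|)^{1/\sigma}$. By~\eqref{eq:energy},
\begin{equation}\label{eq:v}
\sup_{0 \le t \le T} \|v(t)\|_2 + \int_0^T \|v\|_V^2 \le C.
\end{equation}
Moreover $|\rho| + |\nabla\rho| \le \sigma v^{\sigma-1} (v + |\nabla v|)$. Let $\frac{1}{m} = \frac{1}{2} - \frac{1}{p}$, so that $\frac{1}{p'} = \frac{1}{2} + \frac{1}{m}$, and set
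\[
\theta := N \Bigl( \frac{1}{2} - \frac{1}{(\sigma-1)m} \Bigr) > 0, \qquad \gamma := 1 + (\sigma-1)\theta.
\]
As $\eps \to 0$ we have $\sigma \to 2$, hence $\theta \to N/p < 1$ and $\gamma \to 1 + N/p$. Condition~\eqref{eq:adm} says exactly that $1 + N/p < 2/r'$. So we can fix $\eps$ such that $\theta < 1$ and $\gamma r' \le 2$. By H\"older's inequality, \eqref{eq:GN} and the bound for $\|v\|_2$,
\[
\|\rho\|_{W^{1,p'}} \le C \|v\|_V \|v\|_{(\sigma-1)m}^{\sigma-1} \le C \|v\|_V^\gamma
\]
for almost every time. Thus $\|\rho\|_{W^{1,p'}}^{r'} \le C (1 + \|v\|_V^2)$, and~\eqref{eq:v} completes the proof of~\eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sup}]
Let $\phi \in L^2(\Omega)$ with $\|\phi\|_1 = 1$, and let $\rho$ solve~\eqref{eq:adj}. We first apply Nash's argument. By~\eqref{eq:garding}, \eqref{eq:nash} and the $L^1$-bound in Lemma~\ref{lem:adj}, the function $y(t) := \e^{-2\omega t} \|\rho(t)\|_2^2$ satisfies
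\[
y' \le -\mu\, \e^{-2\omega t} \|\rho\|_V^2 \le -C^{-1} y^{1+2/N} \quad \text{on } (0,T_0).
\]
Hence $\|\rho(t)\|_2 \le C t^{-N/4}$. Interpolating with the $L^1$-bound gives
\begin{equation}\label{eq:decay}
\|\rho(t)\|_{s'} \le C t^{-\frac{N}{2s}} \qquad (2 \le s \le \infty,\ 0 < t \le T_0).
\end{equation}

Let $0 < t \le \min\{T,T_0\}$. When we differentiate $\tau \mapsto \int_\Omega u(t-\tau) \rho(\tau)$, the two terms containing $\form$ cancel. Therefore
\[
\int_\Omega u(t)\, \phi = \int_\Omega u_0\, \rho(t) + \int_0^t \int_\Omega f(t-\tau)\, \rho(\tau) \dx\tau + \int_0^t \langle G(t-\tau), \rho(\tau) \rangle \dx\tau.
\]
By~\eqref{eq:decay} the first term is at most $C t^{-N/(2s)} \|u_0\|_s$. The second is at most $C \|f\|_{L^{r_1}(0,t;L^{q_1}(\Omega))}$, because $\tau^{-N/(2q_1)}$ lies in $L^{r_1'}(0,1)$ by~\eqref{eq:exp}. The third is at most $C \|G\|_{L^r(0,t;W^{-1,p})}$ by Lemma~\ref{lem:adj}. Taking the supremum over $\phi$ proves the proposition for $t \le T_0$. For $T_0 < t \le T$, apply this estimate with $s = \infty$ on finitely many further intervals of length at most $T_0$.
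\end{proof}

\end{document}
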